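\documentclass[12pt,a4paper]{amsart}
\usepackage{times,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}

\begin{document}

\title[Runs of infinite words]{Burrows-Wheeler runs and infinite words}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 68R15, Secondary 37B10}

\begin{abstract}
We classify all infinite words according to the number $r_n$ of runs in the Burrows-Wheeler transform of their prefix of length $n$. This number is bounded exactly for the eventually periodic words. For any other word it tends to infinity along a set of density one, and it has a bounded subsequence if and only if the word ends with a monotone coding of a minimal interval exchange. In every power-free word, $r_n$ is at least of order $\log n/\log\log n$ for almost all $n$, and this order is optimal. For a primitive morphism, the number of runs of the $k$-th iterate is $\kappa k+O(1)$ along residue classes, with computable rational slopes whose vanishing we characterize; this solves a problem of Frosini, Mancini, Rinaldi, Romana and Sciortino. In every Arnoux-Rauzy language the number of runs tends to infinity, at a rate which is read on the directive word.
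\end{abstract}

\maketitle

A word $w$ is {\em clustering} when each of its letters forms a single run in its {\em Burrows-Wheeler transform} \cite{bw}. Sturmian languages contain infinitely many such words \cite{mrs}, and so do the languages of minimal {\em interval exchanges} \cite{fz1}, where all return words cluster \cite{dh,fz3}. In answer to a question of Dolce, Ferenczi and Zamboni \cite{fz2} showed that an {\em Arnoux-Rauzy language} contains only finitely many.

Clustering is the extreme case for the number $r(w)$ of runs of the transform, which is the quantity that matters in compression. A word may fail to cluster and still have very few runs, so Dolce's question has a wider form: which infinite words does the transform reduce to a bounded number of runs, and how many runs are needed for the others? General upper bounds are given in \cite{kk}. Lower bounds in terms of weak bispecial factors are given in \cite{fr}, and logarithmic growth is known for particular families, such as the iterates of some morphisms \cite{bal,fr} and Fibonacci words altered by one letter \cite{g1,g2}.

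In Theorem \ref{tri} we answer the first half of the question for all infinite words, with no hypothesis of recurrence. The prefixes have a bounded number of runs if and only if the word is eventually periodic. This is an analogue of the theorem of Morse and Hedlund \cite{mh}; the corresponding statement for string attractors is false \cite{cas}. Among the other words, those with infinitely many prefixes having a bounded number of runs are, up to a finite prefix, the {\em monotone codings} of minimal interval exchanges, and even there these prefixes have density zero.

For power-free words we can say how rare such prefixes are. By Theorem \ref{count} and Corollary \ref{pf}, only polylogarithmically many of the first $N$ prefixes have at most a given number of runs, and all but $N^\varepsilon$ of them have at least $c\log N/\log\log N$ runs. Under linear complexity the order is exactly $\log N$, so that the behaviour found in \cite{g1,g2} for altered Fibonacci words is already that of almost every prefix of the Fibonacci word. In general the factor $\log\log N$ cannot be removed, by Theorem \ref{opt}.

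Lastly we compute rates. Theorem \ref{ar} deals with Arnoux-Rauzy languages on any ordered alphabet: for example, the least number of runs of a Tribonacci factor of length at least $n$ is $\frac43\log_\theta n+O(1)$, where $\theta$ is the Tribonacci number. In \cite{fr} it is left open, already on two letters, to characterize the primitive morphisms whose iterates have logarithmically many runs. Theorem \ref{mor} and Corollary \ref{dec} give a characterization and a decision procedure, on any alphabet.

\section{Usual notions}

The alphabet $\mathcal A$ is finite and totally ordered. Words are indexed from $0$, $x[i,j)=x_i\cdots x_{j-1}$, $S$ is the shift, and $w^\omega=www\cdots$. An infinite word is {\em aperiodic} if it is not eventually periodic. Words are compared lexicographically, and we write $u\ll v$ if $u<v$ and $u$ is not a prefix of $v$. Two words are {\em incomparable} if neither is a prefix of the other. A {\em run} is a maximal block of equal symbols. Logarithms are in base $2$ unless indicated.

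A {\em language} is here any set of finite words closed under taking factors. We denote by $\Lambda(x)$ the set of factors of a finite, infinite or two-sided word $x$, and put $\Lambda_w=\Lambda(w^\omega)$. The {\em complexity} $p(m)$ of a language $\Lambda$ is its number of words of length $m$. The {\em left extensions} of $u$ are the letters $a$ with $au\in\Lambda$, and $u$ is {\em left special} if it has at least two. Prefixes of left special words are left special. An infinite word, or its language, is {\em uniformly recurrent} if each factor occurs with bounded gaps.

If $wu\in\Lambda$ contains exactly two occurrences of $u$, as a prefix and as a suffix, then $w$ is a {\em return word} to $u$ and $wu$ is a {\em complete return word}.

For an infinite word, let $g(L)$ be the least distance between two occurrences of a same factor of length $L$. If the word has an aperiodic uniformly recurrent suffix, then $g(L)\to\infty$, since otherwise this suffix would contain all the powers of some nonempty word.

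\section{Burrows-Wheeler and alternations}

\begin{definition}
The {\em rows} of an infinite word $x$ are the words $S^ix$, $i\geq1$, and the {\em label} of row $i$ is $x_{i-1}$. The rows of a nonempty finite word $w$ are the rows $1,\ldots,|w|$ of $w^\omega$. Their labels, read in non-decreasing order of the rows, form the {\em Burrows-Wheeler transform} $B(w)$. We denote by $r(w)$ the number of runs of $B(w)$.
\end{definition}

Equal rows of $w$ have equal labels, so $w$ need not be primitive. The variant with an end marker $\$$ is a particular case: as $r(w\$)=r(\$w)$, our results on prefixes apply to it on replacing $x$ by $\$x$. We often use the fact that deleting one symbol from a word removes at most two runs.

The number $r$ can increase when we pass to a factor. We therefore use a monotone substitute, which plays for runs the part that the order condition of \cite{fz2,fhz} plays for clustering.

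\begin{definition}
An {\em alternation} of size $m$ in a language $\Lambda$ is a sequence of words $a_1u_1,\ldots,a_mu_m$ of $\Lambda$, with letters $a_i\neq a_{i+1}$ and $u_1\ll\cdots\ll u_m$. The supremum of these sizes is $\rho(\Lambda)$, and $\rho(x)=\rho(\Lambda(x))$.
\end{definition}

For an infinite word $x$, $\rho(x)$ is also the supremum of the lengths of the strictly increasing sequences of rows in which consecutive labels differ.

\begin{lemma}\label{bas}
\begin{enumerate}
\item For every nonempty word $w$, $r(w)=\rho(\Lambda_w)=\rho(ww)\geq\rho(w)$.
\item If $x$ is purely periodic or aperiodic, a finite set of pairwise incomparable left special words of $\Lambda(x)$ has fewer than $\rho(x)$ elements. Moreover $p(m)\leq\rho(x)m$ for $m\geq1$.
\item If $w$ is a return word to $u$, then $r(w)\leq\rho(wu)$.
\end{enumerate}
\end{lemma}
{\bf Proof}\\
(1) An alternation in $\Lambda_w$ gives rows lying in distinct runs. Conversely, choose one row in each run and truncate it to length $|w|$. With the labels, this gives an alternation made of factors of $ww$.

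(2) Under the hypothesis, rows with different labels are different. The rows beginning with $u$ form an interval for the order, and their labels are the $e(u)$ left extensions of $u$. Incomparable words give disjoint intervals, so $\sum(e(u)-1)\leq\rho(x)-1$ over any set as in the statement. In particular $p(m+1)-p(m)\leq\rho(x)-1$.

(3) The word $wu$ is a prefix of $w^\omega$. Its suffixes starting at $1,\ldots,|w|$ contain $u$ only as a suffix, so they are pairwise incomparable. They are prefixes of the rows of $w$, and choosing one in each run gives an alternation in $\Lambda(wu)$. \qed\\

The last assertion extends the clustering of return words proved in \cite{fz3}.

Our lower bounds for prefixes come from the following observation. In $w^\omega$, where $w$ is a prefix of $x$, the end of $w$ is followed by the beginning of $x$. If that end has occurred earlier together with its true continuation, we get two rows with the same label, and another prefix of $x$ can provide a row with a different label between them.

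\begin{definition}
The {\em depth} of a run of $B(w)$, other than the first and the last, is the length of the longest common prefix of the row just before it and the row just after it. These numbers are the {\em depths of $w$}.
\end{definition}

\begin{lemma}\label{key}
Let $x$ be a finite or infinite word, $1\leq\ell<L$, and $f(i)=x[i,i+L)$. Let $n,n'\geq L$ and $w=x[0,n')$. Suppose that
\begin{itemize}
\item no depth of $w$ lies in $[\ell,L)$,
\item $x[n-L,n+L)$ and $x[n'-L,n'+L)$ are defined and occur in $w$,
\item $f(0)\leq f(n)\leq f(n')$ or $f(n')\leq f(n)\leq f(0)$,
\item the longest common suffix $u$ of $x[0,n)$ and $w$ satisfies $\ell\leq|u|<L$.
\end{itemize}
Then the factor of length $L$ of $x$ at position $n-|u|$ is left special in $\Lambda_w$.
\end{lemma}
{\bf Proof}\\
Let $w$ end with $au$ and $x[0,n)$ with $bu$, for letters $a\neq b$. The words $auf(0)$, $buf(n)$, $auf(n')$ are in $\Lambda_w$. If $f(n)$ is equal to $f(0)$ or $f(n')$, then $uf(n)$ is left special and we are done. Otherwise a row with label $b$, beginning with $uf(n)$, lies between two rows with label $a$ beginning with $u$. Its run has depth at least $\ell$, hence at least $L$. So this row shares its first $L$ letters with the row preceding its run, whose label is not $b$. \qed

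\section{Infinite words}

\subsection{Interval exchanges}

An {\em interval exchange} is a bijection $T$ of $[0,1)$ which is a translation on each member of a finite partition into intervals, closed on the left and open on the right. It is {\em minimal} if all forward orbits are dense.

\begin{definition}
A {\em monotone coding} of $T$ is a partition of $[0,1)$ into such intervals $I_a$, $a\in\mathcal A$, possibly empty and placed in alphabetical order, with $T$ increasing on each $I_a$. Its {\em pieces} are the maximal subintervals of the $I_a$ on which $T$ is a translation. The {\em trajectory} of $t$ has $a$ at position $i\geq0$ when $T^it\in I_a$. A language is {\em of exchange type} if it is the set of factors of the trajectories for a monotone coding of a minimal interval exchange.
\end{definition}

Natural codings are the case of one piece per letter. The trajectory is a non-decreasing function of $t$. A language of exchange type is uniformly recurrent, as the orbits of a minimal interval exchange visit each interval with bounded gaps. It is aperiodic, for otherwise a power of $T$ would map an interval increasingly into itself, and thus be the identity on it.

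The passage from a subshift to an interval through the lexicographic order and an invariant measure, used in the next proof, is that of \cite{ln}, where it gives in general infinitely many intervals.

\begin{proposition}\label{iet}
Let $\Lambda$ be the language of an aperiodic uniformly recurrent word. Then
$$\liminf_{w\in\Lambda,\ |w|\to\infty}r(w)=\rho(\Lambda).$$
This number is finite if and only if $\Lambda$ is of exchange type, and it is then the least possible number of pieces.
\end{proposition}
{\bf Proof}\\
A given alternation occurs in every long enough word of $\Lambda$, and return words to long words are long. So the equality follows from Lemma \ref{bas}.

Suppose $\Lambda$ is of exchange type. Given an alternation, choose $t_i\in TI_{a_i}$ with trajectory beginning with $u_i$. Then $t_1<\cdots<t_m$, and consecutive points lie in the images of different pieces. These images are disjoint intervals, so there are at least $m$ pieces.

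Suppose now $\rho(\Lambda)<\infty$. Let $X$ be the set of infinite words with language $\Lambda$, and $\mu$ an $S$-invariant probability on $X$. It has no atom and is positive on the cylinders $[u]$, $u\in\Lambda$. The map $F(\xi)=\mu\{\eta:\eta<\xi\}$ sends $\mu$ to Lebesgue measure, and sends $[u]$, up to an endpoint, onto a half-open interval $J_u$ of length $\mu[u]$.

By Lemma \ref{bas}, all but finitely many $\xi\in X$ have a unique letter $a$ with $a\xi\in X$. These $\xi$ split into consecutive sets $Z_1<\cdots<Z_m$, $m\leq\rho(\Lambda)$, with the letter equal to some $a_i$ on $Z_i$. Invariance gives $\mu(a_iE)=\mu(E)$ for measurable $E\subset Z_i$. The sets $a_iZ_i$ also partition $X$ up to a finite set, and of any two of them one lies entirely below the other.

Let $T$ translate the interval corresponding under $F$ to $a_iZ_i$ onto the one corresponding to $Z_i$. It is increasing on each $I_a=J_a$, has at most $m$ pieces, and satisfies $TF=FS$ almost everywhere. Hence the set of points whose trajectory begins with $u$ is equal almost everywhere to $J_u$, or to the empty set if $u\notin\Lambda$. As these sets are finite unions of half-open intervals, the equality is exact. Finally, the lengths of the $J_u$ tend to zero with $1/|u|$, and each trajectory contains each $u\in\Lambda$, so $T$ is minimal. \qed

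\subsection{The three behaviours}

We show first that recurrence does not have to be assumed.

\begin{proposition}\label{rec}
If $x$ is aperiodic and $\rho(x)<\infty$, some suffix of $x$ is uniformly recurrent.
\end{proposition}
{\bf Proof}\\
The set of limit points of $(S^ix)$ contains a minimal subshift, possibly periodic. Let $Y$ be its language, and suppose that no suffix of $x$ has all its factors in $Y$. Take an occurrence of a long word of $Y$, to the right of some word not in $Y$. Extend it within $Y$ as far as possible, first to the right and then to the left. We obtain factors $b_nv_nc_n$ of $x$, where $b_n,c_n$ are letters, with
$$v_n\in Y,\qquad b_nv_n\notin Y,\qquad v_nc_n\notin Y,\qquad |v_n|\to\infty.$$
Passing to a subsequence, we may assume that $c_n=c$, that $v_nd\in Y$ for a fixed letter $d\neq c$, and that the $v_n$ converge to a left-infinite word $\eta$. For each finite suffix $s$ of $\eta$ we have $sc\in\Lambda(x)$ and $sd\in Y$.

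Let $z_n$ be the longest common suffix of $b_nv_n$ and $\eta$. It is a suffix of $v_n$, $|z_n|\to\infty$, and $z_nc$ is left special in $\Lambda(x)$. If $z_n=v_n$ infinitely often, we get infinitely many left special words $v_nc$. They are pairwise incomparable, since they are not in $Y$ while their proper prefixes are. Otherwise $z_nd$ is also left special for all large $n$. The tree of left special words then has infinitely many branching vertices, hence arbitrarily large sets of pairwise incomparable words. Both cases contradict Lemma \ref{bas}. \qed

\begin{theorem}\label{tri}
Let $x$ be any infinite word and $r_n=r(x[0,n))$.
\begin{enumerate}
\item If $x$ is eventually periodic, $(r_n)$ is bounded.
\item If some suffix of $x$ has a language of exchange type, then $\liminf r_n<\infty$, but for every $R$ the set $\{n:r_n\leq R\}$ has density zero.
\item In all other cases $r_n\to\infty$.
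\end{enumerate}
In particular, $x$ is eventually periodic if and only if $(r_n)$ is bounded on a set of positive upper density.
\end{theorem}
{\bf Proof}\\
Let $x=uv^\omega$. For $|u|<i\leq n-|v|$, row $i$ of $x[0,n)$ begins with a cyclic conjugate of $v$ whose last letter is the label. These rows make at most $|v|$ runs, and there are at most $|uv|$ other rows. This proves (1).

In case (3), $\rho(x)=\infty$ by Propositions \ref{iet} and \ref{rec}, and $r_n\geq\rho(x[0,n))\to\rho(x)$.\\

Suppose now that $y=S^sx$ has a language of exchange type. We first find a bounded subsequence. If every prefix of $x$ occurs infinitely often, then $\Lambda(x)=\Lambda(y)$, and we apply Lemma \ref{bas} to the first return word to each prefix.

Otherwise, $x$ being aperiodic, some prefix of length $h$ occurs only at position $0$. Then $s\geq1$ and $x$ is not in the subshift $X$ of $y$. By symmetry we assume that $\{\xi\in X:\xi>x\}$ is not empty. This set is open and closed in $X$; let $\eta$ be its least element. Increasing $s$, we may assume $S^ix\neq\eta$ for $i\geq s$. As these words are dense in $X$, there are infinitely many $n$ such that $x<S^nx$ and no $S^mx$, $s\leq m<n$, lies between $x$ and $S^nx$.

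Take such an $n$, put $w=x[0,n)$, and fix $M$, independent of $n$, with $g(M)\geq h$. We claim that for $s<i<j\leq n-M$, rows $i$ and $j$ of $w$ are in the same order as $S^ix$ and $S^jx$. This is clear if they differ within their first $n-j$ letters. If they do not, then $j-i\geq h$, and, with $m=n-(j-i)$, they are in the same order as $S^m(w^\omega)$ and $w^\omega$. These two words begin with the distinct words $x[m,m+h)$ and $x[0,h)$. So the order is that of $S^mx$ and $x$. By the choice of $n$ it is that of $S^mx$ and $S^nx$, which is that of $S^ix$ and $S^jx$. The claim gives $r_n\leq\rho(y)+2(s+M)$.\\

It remains to prove the statement on density. Fix $R$ and $\varepsilon>0$, and let $\ell<L'<L$. Let $G$ be the set of $n$ such that $r_n\leq R$, no depth of $x[0,n)$ lies in $[\ell,L)$, and $x[0,n)$ contains all factors of $x$ of length $2L$. The last condition excludes only finitely many $n$.

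With $f$ as in Lemma \ref{key}, split $G$ into at most $2p(\ell)$ classes, according to $x[n-\ell,n)$ and to whether $f(n)\geq f(0)$. In each class choose $n'$ with $f(n')$ farthest from $f(0)$ in the order, and put $w=x[0,n')$. Let $n$ be in the class. By Lemma \ref{key}, either $x[n-L',n)=x[n'-L',n')$, or a left special word of length $L$ of $\Lambda_w$ occurs in $x$ at a position in $(n-L',n]$. There are fewer than $R$ such words, by Lemma \ref{bas}. So the upper density of $G$ is at most
$$2p(\ell)\left(\frac1{g(L')}+\frac{RL'}{g(L)}\right).$$
Given $\ell$, we make this smaller than $\varepsilon$ by choosing $L'$ and then $L$. Take $R$ disjoint intervals $[\ell,L)$ obtained in this way. If $r_n\leq R$, then $x[0,n)$ has fewer than $R$ depths, so one of the intervals contains none. Hence $\{n:r_n\leq R\}$ has upper density at most $R\varepsilon$. \qed

\section{Power-free words}

A word is {\em $K$-power-free}, for an integer $K\geq2$, if it has no nonempty factor $v^K$. It is {\em power-free} if this holds for some $K$.

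\subsection{Prefixes with few runs}

The count of first occurrences in the last part of the next lemma is the one used for block trees in \cite{knp}.

\begin{lemma}\label{tools}
Let $W$ be a $K$-power-free word of length $N$ with $p(m)\leq\delta m$ for all $m\geq1$, where $\delta\geq1$.
\begin{enumerate}
\item Two occurrences in $W$ of a word of length $m$ are more than $m/K$ apart.
\item If $1\leq h\leq|u|$, at most $5K\delta$ words $z$ of length $h$ satisfy $zu\in\Lambda(W)$.
\item Let $F_L$ consist of $0$, $N$, and the positions of the first occurrences of the factors of length $2L$. Call $n\in[0,N]$ {\em $L$-far} if its distance to $F_L$ is at least $2L$. The other $n$ lie in at most $7\delta$ intervals of length $5L$. The $L$-far ones split into at most $7\delta$ sets, the {\em $L$-epochs}, such that $W[n-L,n+L)$ occurs in $W[0,n')$ whenever $n$ and $n'$ are in the same epoch.
\end{enumerate}
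\end{lemma}
{\bf Proof}\\
(1) Occurrences at distance $d$ give a factor of length $m+d$ and period $d$, so $m+d<Kd$.

(2) We may assume $|u|=h$. Choose a position $i_z$ for each $zu$. By (1), at most one of them is less than $h/2K$. For the others, and integers $0\leq t\leq h/2K$, the words $W[i_z-t,i_z-t+2h)$ are pairwise distinct. Indeed, an equality with the same $t$ forces the same $z$. An equality with $t<t'$ gives two occurrences of $u[0,h-t')$ at distance at most $h/2K$, contrary to (1). There are at most $2\delta h$ such words, hence at most $4K\delta+1$ words $z$.

(3) Cover $F_L$ greedily from the left by disjoint intervals $[i,i+L)$, $i\in F_L$. If $L\leq i\leq N-3L$, each position in $(i-L,i]$ is the first occurrence of a factor of length $3L$. So there are at most $3\delta$ such $i$, and at most $3\delta+4\leq7\delta$ intervals in all. This gives the first statement. An epoch is the set of $L$-far integers between two consecutive intervals. The first occurrence of $W[n-L,n+L)$ is at some $i\in F_L$ with $i<n$. For $n'$ in the epoch of $n$ we get $i<n'$, and thus $i\leq n'-2L$. \qed

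\begin{theorem}\label{count}
There is an absolute constant $C$ such that, for $W$ as in Lemma \ref{tools} and every integer $R\geq1$, the number of nonempty prefixes $w$ of $W$ with $r(w)\leq R$ is at most
$$\left(2K\delta\left(1+\frac{\log N}{R}\right)\right)^{CR}.$$
\end{theorem}
{\bf Proof}\\
Suppose $r(W[0,n))\leq R$. Let $J\leq\log N$ be the least $j\geq0$ such that $n$ is not $2^j$-far. Let $E$ be the set of $j<J$ such that $W[0,n)$ has a depth in $[2^j,2^{j+1})$. The pair $(J,E)$ is determined by the set $E\cup\{J\}$, which has at most $R+1$ elements. So the number of pairs is at most
$$\left(e\left(1+\frac{1+\log N}{R+1}\right)\right)^{R+1}.$$
At most $35\delta$ integers have $J=0$. We fix a pair with $J\geq1$ and bound the set $G$ of the corresponding $n$.

For $0\leq j<J$, every $n\in G$ is $2^j$-far, and so $n\geq2^{j+1}$. Let $c_j$ be the number of distinct words $W[n-2^j,n)$, $n\in G$. Lemma \ref{tools} gives
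\begin{equation}\label{short}
c_0\leq\delta,\qquad c_{j+1}\leq5K\delta\,c_j,\qquad \#G\leq7\delta(10K+1)\,c_{J-1}.
\end{equation}

{\bf Claim:} if $0\leq i<j<J$ and $E\cap[i,j)=\emptyset$, then $c_j\leq1414K^3\delta^4(j-i)\,c_i$.\\

Put $\ell=2^i$, $L=2^j$ and $f(n)=W[n,n+L)$. Split $G$ into at most $14\delta c_i$ classes, according to $W[n-\ell,n)$, to the $L$-epoch of $n$, and to whether $f(n)\geq f(0)$. In a class, choose $n'$ with $f(n')$ farthest from $f(0)$, and put $w=W[0,n')$. The language $\Lambda_w$ has at most $\delta L+L\leq2\delta L$ words of length $L$. Its number of left special words of length $m$ is at most the increase of its complexity from $m$ to $m+1$. So for some $m\in[L/2,L)$ it has at most $4\delta$ left special words of length $m$.

Let $n$ be in the class, with $W[n-L,n)\neq W[n'-L,n')$, and let $u$ be the longest common suffix of these two words. The hypotheses of Lemma \ref{key} hold. Hence the factor $\xi$ of length $m$ at position $n-|u|$ is left special in $\Lambda_w$, and there are at most $4\delta$ possibilities for it.

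Fix $\xi$. If $2^t\leq|u|<2^{t+1}$, where $i\leq t<j$, the prefix of length $2^t$ of $\xi$ occurs at position $n'-|u|$. By Lemma \ref{tools}(1), this leaves at most $K$ values of $|u|$ for each $t$. So there are at most $K(j-i)$ possibilities for $u$, which is a suffix of $w$.

Finally, by Lemma \ref{tools}(2) used twice with $h=L/2$, there are at most $(5K\delta)^2$ possibilities for the $L$ letters preceding $\xi$. Together with $u$, they determine $W[n-L,n)$. So the class contributes at most $1+100K^3\delta^3(j-i)$ words, and the claim follows.\\

We go from $c_0$ to $c_{J-1}$ by at most $R$ unit steps, using (\ref{short}), and at most $R+1$ applications of the claim. The differences $j-i$ in the latter add up to at most $\log N$, so their product is at most $(1+\log N/(R+1))^{R+1}$. Multiplying all these bounds gives the theorem. \qed

\begin{corollary}\label{pf}
Let $x$ be a power-free infinite word, $r_n=r(x[0,n))$, and $\varepsilon>0$.
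\begin{enumerate}
\item For fixed $R$, the number of $n\leq N$ with $r_n\leq R$ is $O((\log N)^{CR})$.
\item For large $N$, all but at most $N^\varepsilon$ integers $n\leq N$ satisfy
$$r_n\geq\frac{\varepsilon}{2C}\,\frac{\log N}{\log\log N}.$$
\item If moreover $p(m)=O(m)$, there are $c,c'>0$ such that, for large $N$, all but at most $N^\varepsilon$ integers $n\leq N$ satisfy $c\log N\leq r_n\leq c'\log N$.
\end{enumerate}
\end{corollary}
{\bf Proof}\\
Let $W$ be the longest prefix of length at most $N$ with $r(W)\leq R$. By Lemma \ref{bas} we can take $\delta=R$, and the bound of Theorem \ref{count} is at most $(2K(R+\log N))^{CR}$. This gives (1), and also (2) on taking for $R$ the integer part of its right-hand side.

In (3), $\delta$ is a constant. For $R=\eta\log N$ the bound is $N^{C\eta\log(2K\delta(1+1/\eta))}$, whose exponent tends to $0$ with $\eta$. The upper estimate comes from \cite{kk}, Theorem 3.7, by which a word of length $n$ with an end marker and bounded $\delta$ has $O(\log n)$ runs. We apply it to $ww\$$, since $r(w)=\rho(ww)\leq r(ww\$)$. \qed

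\subsection{Optimality}

To reach the order of Corollary \ref{pf}(2), we start from Sturmian words in which every other partial quotient is large. Their prefixes, followed by a smallest letter, have few runs, and their high powers can be destroyed by marking the positions modulo an integer.

\begin{lemma}\label{stu}
For each integer $P\geq4$ there is an infinite word $s$ on $\{a<b\}$ with the following properties.
\begin{enumerate}
\item It has no nonempty factor $v^3$ with $P$ dividing $|v|$.
\item For $n\geq1$, sort the words $s[i,n)$, $1\leq i\leq n$, with labels $s_{i-1}$. After deleting $O(1+\log n/\log P)$ of them, with an absolute constant, all labels $b$ precede all labels $a$.
\end{enumerate}
\end{lemma}
{\bf Proof}\\
Let $\alpha=[0;a_1,a_2,\ldots]=[0;2,P-1,1,P-1,1,\ldots]$, with convergents $p_k/q_k$, and let $\theta_k=|q_k\alpha-p_k|$. Put $y_i=\{(i+1)\alpha\}$, and let $s_i=a$ if $y_i<1-\alpha$, $s_i=b$ otherwise. This is a monotone coding of the rotation by $\alpha$.

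(1) By \cite{dl1,dl2}, the primitive root of a cube in $s$ has length $q_k$ for some $k$, and all powers in $s$ have exponent less than $3+\max a_k=P+2$. Modulo $P$, the numbers $q_0,\ldots,q_5$ are $1,2,-1,1,-2,-1$, and $q_{k+6}\equiv-q_k$. Thus $\gcd(q_k,P)\leq2$. If $P$ divides $|v|$, then $v^3$ is a power of its primitive root with exponent at least $3P/2\geq P+2$, which is impossible.

(2) Call $i$ {\em exceptional} if $y_{i-1}<y_j$ for all $i\leq j\leq n$. Suppose $s_{i-1}=a$, $s_{i'-1}=b$ and $s[i,n)<s[i',n)$. Then $y_{i'}<\alpha\leq y_i$, so by monotonicity $s[i,n)$ is a prefix of $s[i',n)$. The points $y_{i'}$ and $y_i$ thus undergo the same $n-i$ translations, and for $i\leq j\leq n$ we get
$$y_j\geq y_i-y_{i'}>y_i-\alpha=y_{i-1}.$$
So $i$ is exceptional, and it is enough to count the successive record minima of $y_n,y_{n-1},\ldots,y_0$.

The record minima of $\{\alpha\},\{2\alpha\},\ldots$ are given by the intermediate fractions: they are the numbers $\theta_k-m\theta_{k+1}$, for $k$ even and $0\leq m<a_{k+2}$. In our sequence, the record following $y$ is $y-d$, where $d$ is the largest of these numbers not exceeding $y$. As $3\theta_0>1$, after two steps we have $y<\theta_0$. If $y<\theta_k$ with $k$ even, one step gives $y<\theta_{k+1}<2\theta_{k+2}$, and one more gives $y<\theta_{k+2}<\theta_k/(P-1)$. On the other hand, the bound on the partial quotients gives $y_j\geq1/((P+1)(n+1))$ for $j\leq n$. The estimate follows. \qed

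\begin{theorem}\label{opt}
There is a $4$-power-free infinite word $x$ on six letters such that $r(x[0,n))=O(\log n/\log\log n)$ as $n\to\infty$.
\end{theorem}
{\bf Proof}\\
The alphabet is $\$<\#<0<1<a<b$. Let $t_j$ be the prefix of length $j$ of the Thue-Morse word on $\{0,1\}$, which is cube-free. For $e\geq2$, put $P=2^e$ and $N_e=2^{8^e}$, and take the corresponding word $s$ of Lemma \ref{stu}. The {\em stage} $X_e$ is the letter $\$$ followed by the {\em blocks}
$$\#\,t_{P+(i\bmod P)}\,s_i,\qquad i=0,\ldots,N_e-1.$$
A block determines its stage and the residue of $i$ modulo $P$. Let $x=X_2X_3\cdots$.

Suppose $v^4$ is a nonempty factor. Factors without $\#$ are cube-free, so $v$ contains $\#$. Then $x$ contains $v'^3\#$, for a cyclic conjugate $v'$ of $v$ beginning with $\#$. Different stages have no block in common, so $v'$ contains no $\$$ and consists of blocks of one stage. Their number is a multiple of $P$, and this contradicts Lemma \ref{stu}(1).

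Let $w=x[0,n)$ end in stage $E$, and let $n_e\leq N_e$ be its number of complete blocks of stage $e$. We set aside the rows starting at a $\$$, in the first or the last complete block of a stage, or in an incomplete block. There are $O(2^e)$ of them in stage $e$. The {\em key} of any other row is its prefix ending at the first letter $a$ or $b$ after its first $\#$. Distinct keys are incomparable, so the remaining rows with a given key are consecutive. Each key belongs to a single stage, and stage $e$ has $O(4^e)$ keys.

A key which does not begin with $\#$ determines the label. The rows having a given key beginning with $\#$ start at blocks $i$ in one residue class, and have labels $s_{i-1}$. They are ordered as the words $s[i,n_e)$, because in $w^\omega$ each stage, complete or not, is followed by the smallest letter $\$$. By Lemma \ref{stu}(2), after deleting $O(8^e/e)$ more rows in stage $e$, each key gives at most two runs. Hence
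$$r(w)=O\Big(\sum_{e\leq E}(4^e+8^e/e)\Big)=O(8^E/E).$$
Since $\log n\asymp8^E$, the theorem follows. \qed

\section{Arnoux-Rauzy and morphisms}

\subsection{Skeletons}

Let $\Lambda$ be the language of a two-sided word in which $u$ occurs with bounded gaps. Let $P(u)$ be the finite set of words of $\Lambda$ which contain $u$ exactly once, as a suffix. They are pairwise incomparable. If $s\in P(u)$ and $c$ is a left extension of $s$, then $cs$ is a suffix of a complete return word to $u$.

\begin{definition}
List $P(u)$ in increasing order. Replace each word which is not left special by its left extension, and each left special word by a new symbol of its own, called a {\em variable}. The result is the {\em skeleton} $\Sigma(u)$. We denote by $\sigma(u)$ its number of runs and by $\nu(u)$ its number of variables.
\end{definition}

\begin{lemma}\label{ske}
\begin{enumerate}
\item A language containing all complete return words to $u$ in $\Lambda$ has $\rho\geq\sigma(u)-2\nu(u)$.
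\item Suppose that exactly $t\geq1$ rows of $w$ begin with $u$, and that all complete return words to $u$ in $\Lambda_w$ are in $\Lambda$. Then $r(w)\leq\sigma(u)+(t-1)\nu(u)$. In particular $r(w)\leq\sigma(u)$ for the return words $w$ to $u$.
\item An alternation in $\Lambda$ made of words of length at most $|u|$ has size at most $\sigma(u)$.
\end{enumerate}
\end{lemma}
{\bf Proof}\\
(1) Delete the variables and choose one word in each remaining run.

(2) Each row has a prefix in $P(u)$, of which its label is a left extension, and at most $t$ rows have a given prefix. So $B(w)$ is obtained from $\Sigma(u)$ by replacing each letter by a power of itself, possibly empty, and each variable by at most $t$ letters.

(3) Extend each $a_iu_i$ to a word $a_is_i\in\Lambda$ with $s_i\in P(u)$. The $s_i$ increase, and the symbol of $s_i$ is $a_i$ or a variable. \qed\\

If $u$ is a prefix of $u'$, and $u'$ also occurs with bounded gaps, each word of $P(u')$ has a unique prefix in $P(u)$. Thus $\Sigma(u')$ is obtained from $\Sigma(u)$ by replacing each letter by a nonempty power of itself, and each variable by some nonempty word. To follow the number of runs, we need only follow the variables.

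\subsection{Arnoux-Rauzy languages}

We recall from \cite{ar}, and from Sections 3.1 and 4.3 of \cite{fz2}, the structure of an Arnoux-Rauzy language on $d\geq3$ letters. It is given by a {\em directive word} $D_0D_1\cdots$ in which each letter occurs infinitely often. Its left special words are the prefixes of its bispecial words $w_k$, $k\geq0$, where $w_0$ is empty. For letters $b$ and $c$, the word $bw_kc$ is in the language if and only if $b=D_k$ or $c=D_k$. Each occurrence of $w_kD_k$ extends to an occurrence of $w_{k+1}$. The {\em $d$-Bonacci} language is the one whose directive word runs cyclically through the alphabet; the transforms of its standard words are computed in \cite{bal}.

\begin{theorem}\label{ar}
Let $\Lambda$ be an Arnoux-Rauzy language on $d\geq3$ letters, with any order. Form two words from $D_0\cdots D_{k-1}$, one by erasing the smallest letter of the alphabet and one by erasing the largest, and let $t_k$ be the sum of their numbers of runs.

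For $k\geq1$, every word $w$ containing the complete return words to $w_k$ has $r(w)\geq t_k-1$, and every return word $w$ to $w_k$ has $r(w)\leq t_k+1$. For each $R$, only finitely many words of $\Lambda$ have $r(w)\leq R$. For the $d$-Bonacci language,
$$\min\{r(w):w\in\Lambda,\ |w|\geq n\}=\frac{2(d-1)}{d}\log_\theta n+O(1),$$
where $\theta>1$ satisfies $\theta^d=\theta^{d-1}+\cdots+\theta+1$.
\end{theorem}
{\bf Proof}\\
The only variable of $\Sigma(w_k)$ is $w_k$, and $\Sigma(w_0)$ is reduced to it. The words of $P(w_{k+1})$ beginning with $w_k$ are $w_{k+1}$ and, for each $c\neq D_k$, some words beginning with $w_kc$, whose only left extension is $D_k$. So the variable is replaced by the new variable, preceded by a nonempty power of $D_k$ unless $D_k$ is the smallest letter, and followed by one unless $D_k$ is the largest. Hence $\sigma(w_k)=t_k+1$, and Lemma \ref{ske} gives the two bounds.

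As $d\geq3$, we have $t_k\to\infty$, and the finiteness follows by uniform recurrence. For the $d$-Bonacci language, $t_k=2(d-1)k/d+O(1)$. The return words to $w_k$ have lengths of order $\theta^k$, and all the complete ones occur in every factor longer than a constant times $\theta^k$. This gives the last formula. \qed

\subsection{Primitive morphisms}

Let $\varphi$ be a primitive morphism with Perron eigenvalue $\lambda$, such that $\varphi(a)$ begins with $a$ and the fixed point $x=\lim\varphi^k(a)$ is aperiodic. By \cite{dhs}, $x$ is power-free and has linear complexity, so Corollary \ref{pf}(3) applies to it. Also by \cite{dhs}, there is a constant $K$ such that each nonempty factor $u$ has at most $K$ return words and occurs in every factor of length $K|u|$.

A {\em completion} of $x$ is a two-sided word $z=y.x$, where $y$ is the left-infinite limit of the $\varphi^{qk}(b)$, for a letter $b$ and an integer $q\geq1$ such that $\varphi^q(b)$ ends with $b$. We do not require $ba\in\Lambda(x)$; when this holds, $\Lambda(z)=\Lambda(x)$. The map sending $b$ to the last letter of $\varphi(b)$ preserves the set of left extensions of $a$, so there is a completion of this kind. Iterating the same map from $a$, we see that for some $q$ the words $\varphi^k(a).x$ converge to a completion along each residue class of $k$ modulo $q$. We call these the {\em limit completions}.

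\begin{theorem}\label{mor}
For each completion $z$ one can compute a rational number $\kappa(z)\geq0$, which is zero if and only if $\rho(z)<\infty$, and has the following properties.
\begin{enumerate}
\item If $\Lambda(z)=\Lambda(x)$, then
$$\min\{r(w):w\in\Lambda(x),\ |w|\geq n\}=\kappa(z)\log_\lambda n+O(1).$$
\item If $\varphi^k(a).x$ tends to $z$ along a residue class, then along this class
$$r(\varphi^k(a))=\kappa(z)k+O(1).$$
\end{enumerate}
\end{theorem}
{\bf Proof}\\
We combine skeletons, taken in $\Lambda(z)$, with the derived words and return morphisms of Durand \cite{du}. Choose a power $\psi=\varphi^q$ which fixes $z$ and such that $\psi(a)$ begins with $va$, for a nonempty word $v$. Put
$$u_0=va,\qquad u_{k+1}=\psi^{k+1}(v)u_k.$$
By induction $u_k$ is a prefix of $\psi^{k+1}(a)$. So $u_k$ is both a prefix and a suffix of $u_{k+1}$, and $|u_k|\asymp\lambda^{qk}$.

Both halves of $z$ have language $\Lambda(x)$. Hence $z$ is power-free, and the return words to $u_k$ in $z$ have lengths of order $|u_k|$. Their number is bounded, since only boundedly many complete return words straddle the origin. Code them by integers, through a morphism $\Theta_k$, and write $z=\Theta_k(z^{(k)})$ with the origin preserved. We number them in their order of appearance at the positions $0,-1,1,-2,\ldots$ of $z^{(k)}$.

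As $\psi(u_k)$ begins with $u_k$, there is a morphism $\psi_k$ with $\psi\Theta_k=\Theta_k\psi_k$. Its images have bounded lengths and it fixes $z^{(k)}$, so $z^{(k)}$ is determined by $\psi_k$ and its two central letters. Also $\psi^{k+1}(v)=\Theta_k(e_k)$ for a word $e_k$ of bounded length.

None of the complete return words $C_i=\Theta_k(i)u_k$ is a prefix or a suffix of another. The {\em forward tree} is the tree of their prefixes, with non-branching paths contracted to edges. We retain only its shape, the numbers $i$ of the leaves, and the first letter of each edge. The {\em backward tree} is defined in the same way, reading from right to left. Its branching vertices are the variables of $\Sigma(u_k)$.

The {\em type} at level $k$ consists of $\psi_k$, $e_k$, the two central letters of $z^{(k)}$, the two trees, and the left and right neighbours, if any, of each variable in $\Sigma(u_k)$. There are finitely many types.\\

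{\bf Claim:} the type at level $k$ determines the type at level $k+1$ and the difference $\sigma(u_{k+1})-\sigma(u_k)$.\\

The occurrences of $u_{k+1}=\Theta_k(e_k)u_k$ in $z$ correspond to those of $e_k$ in $z^{(k)}$. So $\Theta_{k+1}=\Theta_k\tau$, where $\tau$ lists the return words to $e_k$ in $z^{(k)}$. The relations
$$z^{(k)}=\tau(z^{(k+1)}),\qquad \psi_k\tau=\tau\psi_{k+1},\qquad \psi_k(e_k)=\tau(e_{k+1})$$
determine $z^{(k+1)}$, $\psi_{k+1}$ and $e_{k+1}$.

If a factor $\gamma$ of $z^{(k)}$ begins with $hi$, where $i$ is a letter, then $\Theta_k(\gamma)u_k$ begins with $\Theta_k(h)C_i$. If $\gamma$ ends with $ih$, then $\Theta_k(\gamma)u_k$ ends with $C_it$, where $u_kt=\Theta_k(h)u_k$. So, for a family of pairwise incomparable $\gamma$, the forward tree of the $\Theta_k(\gamma)u_k$ is obtained from that of the $\gamma$ by replacing each branching by the part of the forward tree of level $k$ spanned by the letters concerned. The same holds backward. Applied to the complete return words to $e_k$, this gives the two trees of level $k+1$.

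Now let $s=s'u_k$ be a variable. The words of $P(u_{k+1})$ beginning with $s$ are the $s'\Theta_k(\gamma)u_k$, where $\gamma$ contains $e_k$ exactly once, as a suffix, and $i\gamma\in\Lambda(z^{(k)})$ for some leaf $i$ below $s$ in the backward tree. Their order is given by the forward tree. The left extensions of such a word are the letters on the edges leaving $s$ toward those leaves $i$. If there are several, the word is a variable of level $k+1$. It is identified by the leaves below it, which are the complete return words to $e_k$ ending with one of these $i\gamma$.

Thus the type determines the nonempty word which replaces each variable. Since the letters are replaced by nonempty powers of themselves, the neighbours of the old variables then determine the neighbours of the new ones, and the change in the number of runs. This proves the claim.\\

The types are therefore eventually periodic, and $\sigma(u_k)=\kappa qk+O(1)$ for a rational $\kappa=\kappa(z)\geq0$. The factors of $z$ of any given length can be listed, so we can compute the skeletons and the types until a type is repeated, and this gives $\kappa$. As $\nu(u_k)$ is bounded, Lemma \ref{ske}(1) and (3) show that $\kappa=0$ if and only if $\rho(z)<\infty$.

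Suppose $\Lambda(z)=\Lambda(x)$. A factor of length at least $n$ contains all complete return words to $u_j$, for some $j=q^{-1}\log_\lambda n-O(1)$. The return words to $u_j$ have length at least $n$ for some $j=q^{-1}\log_\lambda n+O(1)$. So (1) follows from Lemma \ref{ske}.

For (2), let $w=\varphi^k(a)$ with $k$ large in the class. It is a prefix of $x$, and it ends with a suffix $\varphi^{k-k_0}(b)$ of $y$, where $k_0$ is bounded. So for some $c>0$ the languages $\Lambda_w$ and $\Lambda(z)$ have the same words of length at most $c\lambda^k$. They then have the same complete return words to $u_j$, for some $j=k/q-O(1)$, and a bounded number of rows of $w$ begin with $u_j$. Lemmas \ref{bas} and \ref{ske} give $r(w)=\sigma(u_j)+O(1)=\kappa k+O(1)$. \qed

\begin{corollary}\label{dec}
We have $r(\varphi^k(a))\asymp\log|\varphi^k(a)|$ if and only if $\rho(z)=\infty$ for every limit completion $z$, and this is decidable. Otherwise $r(\varphi^k(a))$ is bounded along a residue class, and $\Lambda(x)$ is of exchange type.

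If $ba\in\Lambda(x)$ for the last letter $b$ of some $\varphi^k(a)$, in particular if $aa\in\Lambda(x)$, then $r(\varphi^k(a))$ is bounded when $\Lambda(x)$ is of exchange type, and of order $\log|\varphi^k(a)|$ when it is not.
\end{corollary}
{\bf Proof}\\
This follows from Theorem \ref{mor} and Proposition \ref{iet}, since $\log|\varphi^k(a)|\asymp k$ and $\rho(x)\leq\rho(z)$. Under the last hypothesis, all limit completions have language $\Lambda(x)$. \qed\\

When the fixed point is eventually periodic, $r(\varphi^k(a))$ is bounded by Theorem \ref{tri}. All the primitive morphisms considered in \cite{fr} are thus covered.

\begin{thebibliography}{40}

\bibitem{ar} P. ARNOUX, G. RAUZY: Repr\'esentation g\'eom\'etrique de suites de complexit\'e $2n+1$, {\it Bull. Soc. Math. France} 119 (1991), p. 199--215.

\bibitem{bal} S. BRLEK, A. FROSINI, I. MANCINI, E. PERGOLA, S. RINALDI: Burrows-Wheeler transform of words defined by morphisms, IWOCA 2019, {\it Lecture Notes in Comput. Sci.} 11638, p. 393--404.

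\bibitem{bw} M. BURROWS, D.J. WHEELER: A block-sorting lossless data compression algorithm, {\it Technical Report 124} (1994), Digital Equipment Corporation.

\bibitem{cas} J. CASSAIGNE, F. GHEERAERT, A. RESTIVO, G. ROMANA, M. SCIORTINO, M. STIPULANTI: New string attractor-based complexities for infinite words, {\it J. Combin. Theory Ser. A} 208 (2024), 105936.

\bibitem{dl1} D. DAMANIK, D. LENZ: The index of Sturmian sequences, {\it European J. Combin.} 23 (2002), p. 23--29.

\bibitem{dl2} D. DAMANIK, D. LENZ: Powers in Sturmian sequences, {\it European J. Combin.} 24 (2003), p. 377--390.

\bibitem{dh} F. DOLCE, C.B. HUGHES: Clustering of return words in languages of interval exchanges, arXiv:2504.18280.

\bibitem{du} F. DURAND: A characterization of substitutive sequences using return words, {\it Discrete Math.} 179 (1998), p. 89--101.

\bibitem{dhs} F. DURAND, B. HOST, C. SKAU: Substitutional dynamical systems, Bratteli diagrams and dimension groups, {\it Ergodic Theory Dynam. Systems} 19 (1999), p. 953--993.

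\bibitem{fhz} S. FERENCZI, P. HUBERT, L.Q. ZAMBONI: Languages of general interval exchange transformations, arXiv:2212.01024.

\bibitem{fz1} S. FERENCZI, L.Q. ZAMBONI: Clustering words and interval exchanges, {\it J. Integer Seq.} 16 (2013), Article 13.2.1.

\bibitem{fz2} S. FERENCZI, L.Q. ZAMBONI: Clustering and Arnoux-Rauzy words, arXiv:2305.18986.

\bibitem{fz3} S. FERENCZI, L.Q. ZAMBONI: Clustering, order conditions, and languages of interval exchanges, arXiv:2507.17370.

\bibitem{fr} A. FROSINI, I. MANCINI, S. RINALDI, G. ROMANA, M. SCIORTINO: Logarithmic equal-letter runs for BWT of purely morphic words, arXiv:2202.02609.

\bibitem{g1} S. GIULIANI, S. INENAGA, Zs. LIPT\'AK, N. PREZZA, M. SCIORTINO, A. TOFFANELLO: Novel results on the number of runs of the Burrows-Wheeler-transform, arXiv:2008.08506.

\bibitem{g2} S. GIULIANI, S. INENAGA, Zs. LIPT\'AK, G. ROMANA, M. SCIORTINO, C. URBINA: Bit catastrophes for the Burrows-Wheeler transform, arXiv:2404.10426.

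\bibitem{kk} D. KEMPA, T. KOCIUMAKA: Resolution of the Burrows-Wheeler transform conjecture, FOCS 2020, arXiv:1910.10631.

\bibitem{knp} T. KOCIUMAKA, G. NAVARRO, N. PREZZA: Towards a definitive measure of repetitiveness, LATIN 2020, arXiv:1910.02151.

\bibitem{ln} L.-M. LOPEZ, P. NARBEL: Infinite interval exchange transformations from shifts, arXiv:1506.06683.

\bibitem{mrs} S. MANTACI, A. RESTIVO, M. SCIORTINO: Burrows-Wheeler transform and Sturmian words, {\it Inform. Process. Lett.} 86 (2003), p. 241--246.

\bibitem{mh} M. MORSE, G.A. HEDLUND: Symbolic dynamics, {\it Amer. J. Math.} 60 (1938), p. 815--866.

\end{thebibliography}
\end{document}
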